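\documentclass{article}

\usepackage{amsmath,amsthm,amssymb,bbm,titlesec}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\titleformat{\section}[runin]{\normalfont\large\bfseries}{\thesection.}{1em}{}
\titleformat{\subsection}[runin]{\normalfont\normalsize\bfseries}{\thesubsection.}{1em}{}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\FP}{\mathrm{FPdim}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}

\title{\Large Non-pseudounitary fusion rules: all Lie types and the least rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which fusion rings of quantum groups at roots of unity have a pseudounitary categorification, with no braiding assumed. We also prove that $6$ is the least rank of a pivotal fusion category whose Grothendieck ring has no pseudounitary categorification.
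\end{abstract}

\section{Introduction}\label{sec:intro}

A fusion category $\cC$ over $\mathbb{C}$ has two natural sizes. Its Frobenius-Perron dimension $\FP(\cC)$ depends only on the Grothendieck ring $K(\cC)$, while its global dimension $\dim(\cC)$ also depends on the associator. One always has $\dim(\cC)\leq\FP(\cC)$, and $\cC$ is \emph{pseudounitary} if equality holds. Equivalently, $\cC$ has a spherical structure in which all simple objects have positive dimension \cite[Propositions 8.21 and 8.23]{ENO}. Many tests for categorifiability rely on this positivity, so it matters which categorifiable rings lie beyond their reach.

Let $\g$ be a simple complex Lie algebra and let $q^2$ be a root of unity of order $\ell$, with $\ell$ large enough that the Weyl alcove is nonempty. The Grothendieck ring of the resulting fusion category $\cC(\g,\ell,q)$ does not depend on $q$, and we denote it by $K(\g,\ell)$. Schopieray \cite{S20} proved, by a computer-assisted analysis of the Drinfeld center, that the rank $6$ adjoint subring $K(\mathfrak{so}_5,9)_{\mathrm{ad}}$ has no pseudounitary categorification. His further examples are products of this ring with others, and he asked whether the same conclusion holds throughout the family of types $B$ and $C$ studied by Rowell \cite{R08}. We show that it does, and we settle the other Lie types as well.

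\begin{theorem}\label{thm:lie}
The ring $K(\g,\ell)$ has no pseudounitary categorification if and only if
\begin{itemize}
\item[(a)] $\g=\mathfrak{so}_{2k+1}$ or $\g=\mathfrak{sp}_{2k}$ with $k\geq2$, and $\ell\geq2k+5$ is odd, or
\item[(b)] $\g=\g_2$, and $\ell\geq16$ is not divisible by $3$, or
\item[(c)] $\g=\mathfrak{f}_4$, and $\ell\geq19$ is odd.
\end{itemize}
The same statement holds for $K(\g,\ell)_{\mathrm{ad}}$.
\end{theorem}

Our second result shows that no pivotal example has smaller rank than the one in \cite{S20}. Write $\mathrm{Fib}$ for the unitary Fibonacci category.

\begin{theorem}\label{thm:rank}
Let $\cC$ be a pivotal fusion category of rank at most $5$. Then either a Galois conjugate of $\cC$ is pseudounitary, or $K(\cC)\cong K(\mathrm{Fib}\boxtimes\mathrm{Fib})$. In both cases $K(\cC)$ has a pseudounitary categorification.
\end{theorem}

Section \ref{sec:proof} deduces Theorem \ref{thm:lie} from the results of Sections \ref{sec:prelim}--\ref{sec:f4}, and Section \ref{sec:rank} proves Theorem \ref{thm:rank}. Neither proof uses a computer.

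The list in Theorem \ref{thm:lie} comes from Rowell \cite{R08}, who showed that in these cases none of the categories $\cC(\g,\ell,q)$ is itself pseudounitary. In case (a) he also excluded unitary \emph{braided} categorifications, using the reconstruction theorem of Tuba and Wenzl \cite{TW}. He asked whether this could be done in cases (b) and (c), and Theorem \ref{thm:lie} answers that question too. Martirosyan and Wenzl \cite{MW} have recently proved a reconstruction theorem in type $G_2$, for ribbon categories.

We replace the braiding by skein theory. Our treatment of types $B$ and $C$ uses the relation between two triangles studied by Bisch, Jones and Liu \cite{BJL,Liu}. Our treatment of $G_2$ and $F_4$ follows the approach to trivalent graphs of Kuperberg \cite{Kup} and of Morrison, Peters and Snyder \cite{MPS}. Skein relations for quantum $F_4$ itself were given by Savage and Westbury \cite{SW}. We do not assume that the diagrams generate the category, and we extract from them only the dimensions of a few objects.

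Theorem \ref{thm:rank} is due to Ostrik in rank at most $3$ \cite{O15}. In rank $4$, Dong, Palcoux and Plessis \cite{DPP} have classified the Grothendieck rings of pivotal fusion categories and shown that all of them have unitary categorifications. The new case is rank $5$, where we know of no such classification. As in those papers, we have not been able to remove the pivotal hypothesis, which is conjectured to hold for every fusion category \cite[Conjecture 2.8]{ENO}.

\section{Proof of Theorem \ref{thm:lie}}\label{sec:proof}

Pseudounitarity passes to fusion subcategories. So it suffices to categorify $K(\g,\ell)$ pseudounitarily outside of (a)--(c), and to obstruct $K(\g,\ell)_{\mathrm{ad}}$ in (a)--(c).

Let $m\in\{1,2,3\}$ be the lacing number of $\g$. If $m\mid\ell$, then $\cC(\g,\ell,e^{\pi i/\ell})$ is unitary \cite{W}. The other cases outside of (a)--(c) are $\ell=2k+1,2k+3$ in types $B_k$ and $C_k$, $\ell=7,8,10,11,13,14$ in type $G_2$, and $\ell=13,15,17$ in type $F_4$. The first value in each list gives a pointed category. For the remaining values, pseudounitary categorifications are given in \cite[Theorems 3.4, 3.6 and 3.8]{R08}.

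The obstructions for $\mathfrak{so}_{2k+1}$, $\g_2$ and $\mathfrak{f}_4$ are Propositions \ref{prop:B}, \ref{prop:G} and \ref{prop:F}. For odd $\ell$ there is an isomorphism of fusion rings $K(\mathfrak{sp}_{2k},\ell)\cong K(\mathfrak{so}_{\ell-2k},\ell)$ \cite[Corollary 6.6]{R05}. It preserves the range in (a), so the symplectic case follows from the orthogonal one. \qed

\medskip
In particular, no finite list of subrings accounts for all examples.

\begin{corollary}
Infinitely many categorifiable fusion rings have no pseudounitary categorification, although each of their proper fusion subrings has one.
\end{corollary}

\begin{proof}
For each prime $\ell\geq17$, choose a fusion subring $R_\ell\subseteq K(\g_2,\ell)$ which is minimal among those with no pseudounitary categorification. It is categorifiable, so $\FP(R_\ell)$ is irrational by \cite[Proposition 8.24]{ENO}. This number lies in $\mathbb{Q}(e^{2\pi i/\ell})$ by (\ref{fp}) below, so the rings $R_\ell$ are pairwise nonisomorphic.
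\end{proof}

\section{Dimensions and diagrams}\label{sec:prelim}

Let short roots have squared length $2$, let $\theta_s$ be the highest short root, and let $\rho$ and $\rho^\vee$ be the half-sums of the positive roots and coroots. Suppose $m\nmid\ell$. Then $K(\g,\ell)$ is a quotient of the representation ring of $\g$. The irreducible representations whose highest weight satisfies $\langle\lambda+\rho,\theta_s\rangle<\ell$ form its basis, and those with $\langle\lambda+\rho,\theta_s\rangle=\ell$ map to zero \cite{AP}. By \cite[Theorem 3.1]{R08},
\begin{equation}\label{fp}
\FP(V)=\chi_V(g_\ell),\qquad g_\ell:=\exp(2\pi i\rho^\vee/\ell),
\end{equation}
where $\chi_V$ is the character of $V$. We put $\xi:=e^{2\pi i/\ell}$ and $[n]:=\sin(n\pi/\ell)/\sin(\pi/\ell)$. In types $G_2$ and $F_4$, for $Q\in\mathbb{C}^\times$, let $Q^\rho$ be the torus element acting on the weight $\mu$ by $Q^{\langle\mu,\rho\rangle}$. Two torus elements on which the fundamental characters agree are conjugate.

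From here through Section \ref{sec:f4}, $\cC$ is a semisimple spherical tensor category, possibly of infinite rank, such that $K(\cC)$ is commutative and each simple object $U$ is self-dual of dimension $d_U>0$. We fix a simple object $X$ such that $X\otimes X$ is multiplicity-free and $\dim\Hom(X\otimes U,U)=1$ for some simple $U$. Joining two elements of $\Hom(X\otimes U,U)$ into a theta graph gives a nondegenerate bilinear form, which is symmetric or skew according to the Frobenius-Schur indicator of $X$ (cf.\ \cite{FRS}). The indicator is therefore $1$, and $X$ may be drawn as an unoriented strand. The dimensions of objects named $X,A,B,C$ are written $d,a,b,c$.

The algebra $P:=\End(X\otimes X)$ has a basis of idempotents $p_U$, one for each simple summand $U$. Write $f=\sum_Uf[U]p_U$ for $f\in P$, and let $\hat f$ be the rotation of $f$ by a quarter turn. Put $e:=\hat1=dp_{\one}$. Then
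\begin{equation*}
\hat{\hat f}=f,\qquad\tr(\hat f\hat g)=\tr(fg),\qquad\tr(\hat f)=df[\one].
\end{equation*}
For any morphism $f$ put $f_1:=f\otimes\mathrm{id}_X$ and $f_2:=\mathrm{id}_X\otimes f$. For simple $M$, the \emph{$M$-block} is the $\End(X^{\otimes3})$-module $\Hom(M,X^{\otimes3})$, and $\Tr_M$ is the ordinary trace on it. For $f,g\in P$,
\begin{equation}\label{markov}
d^{-1}\tr(f)\tr(g)=\tr(f_1g_2)=\sum_Md_M\Tr_M(f_1g_2).
\end{equation}
Finally, let $f,g$ be $2\times2$ matrices with the same eigenvalues $x\neq x'$, and let $\lambda$ be the trace of the product of their spectral projections for $x$. Expanding in these projections gives
\begin{equation}\label{two}
fgf-gfg=\big((x-x')^2\lambda+xx'\big)(f-g).
\end{equation}

\section{Types $B$ and $C$}\label{sec:bc}

Here the obstruction is a single identity between four dimensions.

\begin{lemma}\label{lem:B}
Suppose $d>2$ and
\begin{equation*}
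X\otimes X\cong\one\oplus A\oplus B,\qquad X\otimes A\cong X\oplus Y\oplus A',\qquad X\otimes B\cong X\oplus Y\oplus B',
\end{equation*}
where all summands are simple, except that $B'$ may be zero, and $X,Y,A',B'$ are pairwise nonisomorphic. Then for $D=d$ or $D=-d$,
\begin{equation}\label{identity}
d_Y\big(D(D-1)^3-ab\big)=d\,ab\,(D-2)^2.
\end{equation}
\end{lemma}

\begin{proof}
The element $S:=(bp_A-ap_B)/(a+b)$ spans the orthogonal complement of $\{1,e\}$ for the trace form. Hence $\hat S=\omega S$ with $\omega=\pm1$, and we put $D:=\omega d$. We have $S^2=\mu S+\nu(1-e/d)$, where $\nu=ab/(d^2-1)^2$ and $\mu^2=1-4\nu$.

The $X$-block has the basis $u_1,u_2,s$, where $u_i$ has a cup joining strands $i$ and $i+1$, and $s:=S_1u_2$. On it, $S_1u_1=S_2u_2=0$, $S_2u_1=\omega s$, and
\begin{equation*}
S_1s=\mu s+\nu(u_2-u_1/d),\qquad S_2s=\mu s+\omega\nu(u_1-u_2/d).
\end{equation*}
The $Y$-block is two-dimensional, and we set $\lambda:=\Tr_Y((p_A)_1(p_A)_2)$. On the one-dimensional blocks of $A'$ and $B'$ we have $S_1=S_2$. Equation (\ref{markov}) for $f=g=S$ reads
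\begin{equation*}
0=d(\mu^2-2\nu/D)+d_Y(\lambda-2\nu)+(da-d-d_Y)S[A]^2+(db-d-d_Y)S[B]^2.
\end{equation*}
Since $aS[A]^2+bS[B]^2=\nu(d^2-1)$ and $S[A]^2+S[B]^2=1-2\nu$, this becomes
\begin{equation}\label{lambda}
d_Y(1-\lambda)=d\nu(D-2)(D+1)^2/D.
\end{equation}
In particular $\lambda\neq1$, so $S_1\neq S_2$ on the $Y$-block.

Put $T:=S_1S_2S_1-S_2S_1S_2$. By (\ref{two}), $T-(\lambda-\nu)(S_1-S_2)$ is supported on the $X$-block. It is therefore a linear combination of
\begin{equation*}
e_1,\quad e_2,\quad S_1e_2,\quad e_2S_1,\quad S_2e_1,\quad e_1S_2,\quad e_1e_2,\quad e_2e_1,\quad S_1e_2S_1.
\end{equation*}
Let $r$ be the rotation of $\End(X^{\otimes3})$ by one boundary point. To compute with $r$, shade each diagram like a checkerboard with the leftmost region white, and weight it by one factor $\omega$ for each box with a black region on its left. The weighted diagram does not depend on how its boxes are turned, and $r$ exchanges the colors. This shows that $r$ exchanges $S_1S_2S_1$ and $S_2S_1S_2$, that $r^3$ fixes the last three elements listed, and that
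\begin{equation*}
\Sigma:=\sum_{j=0}^5(-r)^jS_1=S_1-S_2+\omega(S_2e_1+e_1S_2-S_1e_2-e_2S_1).
\end{equation*}
Projecting onto the $(-1)$-eigenspace of $r$ gives $T=x\Sigma+x'(e_1-e_2)$ for some scalars $x,x'$. The $Y$-block shows that $x=\lambda-\nu$. The coefficient of $s$ is $\nu/d-\omega\mu^2$ in $Tu_1$, it is $d-2\omega$ in $\Sigma u_1$, and it is $0$ in $(e_1-e_2)u_1$. Hence $(\lambda-\nu)(D-2)=\nu/D-\mu^2$, that is,
\begin{equation*}
(1-\lambda)(D-2)=D-1-\nu(D+1)^2/D.
\end{equation*}
Substituting this into (\ref{lambda}) and using $\nu(D+1)^2=ab/(D-1)^2$ gives (\ref{identity}).
\end{proof}

\begin{proposition}\label{prop:B}
If $k\geq2$ and $\ell\geq2k+5$ is odd, then $K(\mathfrak{so}_{2k+1},\ell)_{\mathrm{ad}}$ has no pseudounitary categorification.
\end{proposition}

\begin{proof}
Suppose it has one. Put $N:=2k+1$ and let $X$ be the vector representation. The object $U=\Lambda^kX$ occurs once in $X\otimes U$, so $X$ lies in the adjoint subring and Section \ref{sec:prelim} applies. The fusion rules of Lemma \ref{lem:B} hold with $A=\Lambda^2X$, $A'=\Lambda^3X$, and $B,Y,B'$ labeled by the partitions $(2),(2,1),(3)$. Here $B'=0$ when $\ell=2k+5$. By (\ref{fp}),
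\begin{equation*}
d=[N]>2,\qquad a=\frac{[N][N-1]}{[2]},\qquad b=\frac{[N+2][N-1]}{[2]},\qquad d_Y=\frac{[N+2][N][N-2]}{[3]}.
\end{equation*}
Write $D=\omega d$, $n:=[2]^2=[3]+1$ and $\kappa:=\omega\cos(2k\pi/\ell)$. Then $[N-1]^2=[N][N-2]+1$, $[N+2][N-2]=D^2-n$ and $\omega[N-2]=D-2\kappa$. With these identities, the left side of (\ref{identity}) minus the right side equals
\begin{equation*}
\frac{[N]^2[N+2](D-1)}{n[3]}\Big((n-4)[N-1]^2+2n(1-\kappa)\Big)=\frac{4[N]^2[N+2](D-1)}{n[3]}(1-\kappa)\Big(\cos\frac{2\pi}{\ell}-\kappa\Big).
\end{equation*}
Since $4\leq2k\leq\ell-5$, we have $[N+2]>0$ and $|\kappa|<\cos(2\pi/\ell)$. So the difference is nonzero, contrary to Lemma \ref{lem:B}.
\end{proof}

\section{A trivalent vertex and type $G_2$}\label{sec:g2}

In this section we assume that
\begin{equation}\label{hyp}
X\otimes X\cong\one\oplus X\oplus A\oplus B\oplus C,\qquad\Hom(A\oplus C,X\otimes A)=0,\qquad a>d,
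\end{equation}
where the summands are simple, except that $C$ may be absent. Choose $v:X\to X\otimes X$ and $v^*:X\otimes X\to X$ with $v^*v=\mathrm{id}_X$. Put $I:=vv^*=p_X$, $H:=\hat I$ and $\lambda_U:=H[U]$. Then $\lambda_{\one}=1$, and we abbreviate
\begin{equation*}
t:=\lambda_X,\qquad\alpha:=\lambda_A,\qquad\beta:=\lambda_B,\qquad\gamma:=\lambda_C.
\end{equation*}
These numbers are not assumed to be real, and the vertex $v$ is not assumed to be rotation invariant.

As $\Hom(\one,X^{\otimes3})$ is one-dimensional, a planar trivalent graph determines a morphism up to a nonzero scalar. We have $\tr(H)=0$ and $\tr(H^2)=\tr(I)=d$. Both $H^2$ and its rotation are drawn as a square, and both have eigenvalue $1$ on $\one$. Thus
\begin{equation}\label{traces}
\widehat{H^2}=H^2,\qquad\tr(H)=0,\qquad\tr(H^2)=d,\qquad\tr(H^3)=\tr(IH^2)=dt^2.
\end{equation}
For $f\in P$ define
\begin{equation*}
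\Phi(f):=v_2^*f_1v_2=v_1^*f_2v_1=\widehat{\hat fH}.
\end{equation*}
These expressions agree because each is drawn as $f$ and $I$ joined side by side, $P$ is commutative, and each sends $1$ to $1$. We have $\Phi(I)=H^2$, $\Phi(H)=tH$ and $\Phi(H^2)=\widehat{H^3}$.

Put $m_U^V:=\Phi(p_U)[V]$. This vanishes unless $V$ is a summand of $U\otimes X$, and $d_Vm_U^V=\tr(\hat p_U\hat p_VH)$ is symmetric in $U$ and $V$. The values of $\Phi$ above say that
\begin{equation}\label{moments}
m_X^V=\lambda_V^2,\qquad\sum_Um_U^V=1,\qquad\sum_U\lambda_Um_U^V=t\lambda_V,\qquad\sum_U\lambda_U^2m_U^V=\widehat{H^3}[V].
\end{equation}
Only $U=X,B$ contribute for $V=A$, and only $U=X,B,C$ contribute for $V=C$. Hence
\begin{align}
m_B^A&=1-\alpha^2,&0&=(1-\alpha)\big(t\alpha-\beta(1+\alpha)\big),\label{mA}\\
(\beta-\gamma)m_B^C&=\gamma(1-\gamma)(t-1-\gamma),&(\gamma-\beta)m_C^C&=(1-\gamma)\big(t\gamma-\beta(1+\gamma)\big).\label{mC}
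\end{align}
If $H$ takes exactly two values $\lambda,\lambda'$ on the summands other than $\one$ and $X$, then $1,e,I,H$ are linearly independent and $(H-\lambda)(H-\lambda')$ is a combination of $I$ and $e$. In that case the rotation invariance of $H^2$ forces
\begin{equation}\label{square}
(H-\lambda)(H-\lambda')=(\lambda+\lambda')I-\lambda\lambda'e.
\end{equation}

\begin{lemma}\label{lem:distinct}
We have $\alpha\notin\{0,1,-1\}$ and $t\alpha=\beta(1+\alpha)$. The numbers $\alpha$, $\beta$, and $\gamma$ if $C$ is present, are distinct.
\end{lemma}

\begin{proof}
Suppose $\alpha^2=1$. Then $m_U^A=0$ for $U\neq X$, so $\Phi(p_A)=(a/d)I$ by symmetry. That is, $\hat p_AH=(a/d)H$. Hence $\hat p_A[U]=a/d$ whenever $\lambda_U\neq0$. Also $\hat p_A[X]=\tr(p_AH)/d=\pm a/d$. If at most one of $\beta,\gamma$ vanishes, then $\tr(\hat p_A)=0$ shows that every eigenvalue of $\hat p_A$ is real, and so $a=\tr(\hat p_A^2)\geq a^3/d^2$. If both vanish, then $\tr(H)=0$ shows that $t$ is real, and so $d=\tr(H^2)\geq a$. Each conclusion contradicts $a>d$. Thus $\alpha^2\neq1$, and (\ref{mA}) gives $t\alpha=\beta(1+\alpha)$.

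Suppose $\lambda_U=\lambda_V$ for distinct $U,V\in\{A,B,C\}$. Then $1,e,I,H$ span a rotation-stable subalgebra of $P$. Its orthogonal complement is rotation-stable, contains $S:=p_U/d_U-p_V/d_V$, and is annihilated by $H-\lambda_U$. Hence $\Phi(S)=\lambda_US$, and we evaluate this equation at $A$.

For $\{U,V\}=\{B,C\}$ we get $m_B^A=0$, which is false. For $\{A,C\}$ we get $\alpha=\gamma=0$, so $\beta=0=\gamma$, which was just excluded. For $\{A,B\}$ we get $a(1-\alpha^2)=-b\alpha$, so $\alpha\neq0$ and $t=1+\alpha$. If $C$ is absent, then $\tr(H)=0$ and $a+b=d^2-d-1$ give $\alpha=-1/(d-1)$ and $a=d-1$, contrary to (\ref{hyp}). If $C$ is present, evaluating at $C$ gives $m_B^C=0$. Since $\gamma\neq\alpha$, (\ref{mC}) then gives $\gamma\in\{0,1\}$, whereas (\ref{square}) evaluated at $X$ gives $\gamma=1/2$. So the eigenvalues are distinct. Lastly, $\alpha=0$ would imply $\beta=0=\alpha$.
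\end{proof}

\begin{proposition}\label{prop:G}
If $\ell\geq16$ and $3\nmid\ell$, then $K(\g_2,\ell)_{\mathrm{ad}}$ has no pseudounitary categorification.
\end{proposition}

\begin{proof}
Suppose it has one, and let $X,A,B$ correspond to the representations of degrees $7,14,27$. We have $7\otimes7=1\oplus7\oplus14\oplus27$ and $7\otimes14=7\oplus27\oplus64$. Also $d=[7]$ and $a=[3]+[11]=2\cos(4\pi/\ell)d>d$. So (\ref{hyp}) holds with $C$ absent. Evaluating (\ref{square}) at $X$ and at $\one$ gives
\begin{equation*}
(t-\alpha)(t-\beta)=\alpha+\beta,\qquad(1-\alpha)(1-\beta)=-d\alpha\beta.
\end{equation*}
The second equation shows that $\beta\neq0$. Put $z:=-1-\alpha/\beta$, so $z\neq-2$. The first equation and $t\alpha=\beta(1+\alpha)$ give
\begin{equation*}
\alpha^{-1}=z^2-2,\qquad\beta^{-1}=-(z+1)(z^2-2),\qquad t=(z^2-1)\beta.
\end{equation*}
Put $h:=z^3+z^2-2z-1$. The second equation now gives $d$, and $\tr(H)=0$ becomes $(z+2)a=d^2+(z^2-2)d-h$. The result is
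\begin{equation*}
d=(z^2-3)h,\qquad a=(z^2-2)(z^4-z^3-4z^2+4z+1)h.
\end{equation*}
For $z=Q+Q^{-1}$ these are Weyl's formulas for $\chi_X(Q^\rho)$ and $\chi_A(Q^\rho)$. Hence $Q^\rho$ is conjugate to $g_\ell$, and their eigenvalues on $X$ agree:
\begin{equation*}
\{1,Q^{\pm1},Q^{\pm4},Q^{\pm5}\}=\{1,\xi^{\pm1},\xi^{\pm2},\xi^{\pm3}\}.
\end{equation*}
After inverting $Q$ if necessary, $Q^4\in\{\xi^4,\xi^8,\xi^{12}\}$. None of these lies in the right-hand set when $\ell\geq16$.
\end{proof}

\section{Type $F_4$}\label{sec:f4}

The irreducible representations $X,A,B,C,Y,E,C',W$ of $\mathfrak{f}_4$ which occur nontrivially in the cube of the smallest one have degrees $26$, $52$, $273$, $324$, $1053$, $1274$, $2652$, $4096$. The fundamental ones are $X,A,B,E$, and
\begin{equation}\label{rules}
\begin{aligned}
X\otimes X&\cong\one\oplus X\oplus A\oplus B\oplus C,&X\otimes B&\cong X\oplus A\oplus B\oplus C\oplus Y\oplus E\oplus W,\\
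X\otimes A&\cong X\oplus B\oplus Y,&X\otimes C&\cong X\oplus B\oplus C\oplus Y\oplus C'\oplus W.
\end{aligned}
\end{equation}
The eigenvalues of $Q^\rho$ on $X$ are $1,1$ and
\begin{equation}\label{exponents}
Q^{\pm j}\quad\text{for}\quad j=1,1,2,3,4,5,5,6,7,9,10,11.
\end{equation}
The proof of the next proposition occupies Sections \ref{sec:four}--\ref{sec:six}.

\begin{proposition}\label{prop:dims}
Suppose $\cC$ has pairwise nonisomorphic simple objects satisfying (\ref{rules}), that $a>d$, and that $d$ is not an algebraic number of degree at most $5$. Then there is $Q\in\mathbb{C}^\times$ such that $d_V=\chi_V(Q^\rho)$ for $V=X,A,B,E$.
\end{proposition}

\subsection{Four boundary points}\label{sec:four}

By Lemma \ref{lem:distinct}, the elements $1,e,I,H,H^2$ form a basis of $P$. Let $s_1,s_2,s_3$ be the elementary symmetric functions of $\alpha,\beta,\gamma$, and put $x:=(t-\alpha)(t-\beta)(t-\gamma)$. For some scalar $y$,
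\begin{equation}\label{cube}
H^3=s_1H^2-s_2H+s_3+xI+ye,\qquad\widehat{H^3}=s_1H^2-s_2I+s_3e+xH+y.
\end{equation}
For $V=A,C$, only $U=X$ contributes to $\sum_U(\lambda_U-\beta)(\lambda_U-\lambda_V)m_U^V$. So (\ref{moments}) gives
\begin{equation}\label{second}
s_1\lambda^2+x\lambda+y-(\beta+\lambda)t\lambda+\beta\lambda=(t-\beta)(t-\lambda)\lambda^2\qquad\text{for }\lambda=\alpha,\gamma.
\end{equation}
Subtract these two equations and divide by $\alpha-\gamma$. With $\tau:=t-\alpha-\gamma$, we obtain
\begin{equation}\label{tau}
(1+t-\beta)\tau^2-(t+\beta)\tau+\beta=0.
\end{equation}
If $\beta=0$, then $t=\tau=0$ and $\gamma=-\alpha$. In that case (\ref{traces}) gives $1+(a-c)\alpha=1+(a-c)\alpha^3=0$, contrary to $\alpha^2\neq1$. Therefore $\beta$, $t$ and $\tau$ are nonzero.

Put $u:=1/\alpha$ and $z:=-u\tau\neq0$. Then $t=(1+u)\beta$ and $t-\gamma=(1-z)/u$. Solving (\ref{tau}) gives
\begin{equation}\label{param}
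\beta=-\frac{z^2}{N},\qquad\gamma=\frac{z^3-2z-u}{N},\qquad\text{where }N:=u\big((z+1)u+z^2+2z\big)\neq0.
\end{equation}
Equation (\ref{second}) for $\lambda=\alpha$ says $y=2\beta^2(1+\alpha)-s_1\alpha^2-x\alpha$. The equation $\widehat{H^3}[\one]=t^2$ says $s_3d=t^2-s_1-x-y$. After substitution of (\ref{param}), these two equations factor as
\begin{equation}\label{yd}
y=-s_3(1+u+u/z),\qquad d\gamma=(u-1)(1-\gamma)(1+u/z).
\end{equation}

\begin{lemma}\label{lem:nonzero}
The numbers $\gamma$, $m_B^C$ and $m_C^C$ are nonzero.
\end{lemma}

\begin{proof}
By (\ref{yd}), $\gamma=1$ would give $d=0$. Likewise $\gamma=0$ would give $u=-z$, and then $z^3=z$ and $u=\pm1$. Since $t\gamma-\beta(1+\gamma)=u\beta(\gamma-\alpha)\neq0$, it remains by (\ref{mC}) to exclude $t=1+\gamma$. In that case $u=1-z$, so $d\gamma=\gamma-1$. Computing $\tr(H-\gamma)$ and $\tr((H-\gamma)^2)$ by (\ref{traces}) then gives
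\begin{equation*}
a(\alpha-\gamma)+b(\beta-\gamma)=0=a(\alpha-\gamma)^2+b(\beta-\gamma)^2,
\end{equation*}
which is impossible for distinct $\alpha,\beta,\gamma$.
\end{proof}

\subsection{Five boundary points}\label{sec:five}

The tetrahedral graph has nonzero value because $t\neq0$. Turning it by a third of a turn about a vertex multiplies its value by the rotation eigenvalue of that vertex. So the vertex is rotation invariant, and we rescale it so that $v^*$ is a rotation of $v$. Planar trivalent graphs now define morphisms exactly. Bigons and triangles collapse with factors $1$ and $t$, and $v_1^*v_2=v_2^*v_1=H$.

Label the boundary points of a morphism $X^{\otimes2}\to X^{\otimes3}$ cyclically by $\mathbb{Z}/5$, with outputs $-1,0,1$ and inputs $-2,2$ from left to right. Let $w:=H_1v_2=H_2v_1$, a tree with five leaves. The pentagon is $wH$. Let $\mathsf F_i,\mathsf T_i,\mathsf S_i$ be the rotations of $v_2,w,H_2w$ whose axis of symmetry passes through the point $i$. In the following table, $*$ marks a morphism which factors through $\one$ or $X$.
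\begin{equation*}
\begin{array}{|c|ccccc|}
\hline i&-2&-1&0&1&2\\\hline
\mathsf F_i&*&v_1&*&v_2&*\\
\mathsf T_i&v_1H&*&w&*&v_2H\\
\mathsf S_i&v_2H^2&H_1w&*&H_2w&v_1H^2\\\hline
v_1^*\mathsf F_i&I&1&e&H&0\\
v_1^*\mathsf T_i&H&tI&tH&I&H^2\\
v_1^*\mathsf S_i&H^3&t^2H&t^2I&\widehat{H^3}&H^2\\\hline
\end{array}
\end{equation*}
With the pentagon we have $16$ diagrams, while $\dim\Hom(X^{\otimes2},X^{\otimes3})=15$ by (\ref{rules}). The space of relations among them is nonzero and rotation-stable, so it contains an eigenvector. Thus there is a nontrivial relation
\begin{equation}\label{relation}
\sum_i\zeta^i(c_0\mathsf S_i+c_2\mathsf T_i+c_3\mathsf F_i)+c_1wH=0,
\end{equation}
where $\zeta^5=1$, and $c_1=0$ if $\zeta\neq1$.

\begin{lemma}\label{lem:curve}
We have $\zeta=1$ and may take $c_0=1$. With $h:=z^3+z^2-2z-1$,
\begin{gather*}
u=z^3-3z,\qquad\gamma=1/(uh),\qquad\beta=-z\gamma,\qquad d=(z^2-2)(u-1)(uh-1),\\
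c_1=(z-1)(z+2),\qquad c_2=-z(z-1)\gamma,\qquad c_3=-(z+1)\gamma^2.
\end{gather*}
\end{lemma}

\begin{proof}
We have $v_2p_C=\gamma v_1p_C+(p_B)_1v_2p_C+(p_C)_1v_2p_C$, and all three terms are nonzero by Lemma \ref{lem:nonzero}. Since $\beta\neq\gamma$, it follows that $v_1p_C,v_2p_C,wp_C$ are linearly independent. Applying $(H_1-\beta)(H_1-\gamma)$ gives
\begin{equation*}
H_1wp_C=\big((\beta+\gamma)w-\beta\gamma v_2+(1-z)\beta\gamma v_1\big)p_C,
\end{equation*}
and the same holds with the subscripts $1$ and $2$ exchanged. Put $\vartheta:=\zeta+\zeta^{-1}$ and compose (\ref{relation}) with $p_C$. The coefficients of $w$ and $v_1$ give
\begin{align}
c_0\vartheta(\beta+\gamma)+c_2+\gamma c_1&=0,\label{r1}\\
c_0\big(\zeta^{-1}(1-z)\beta\gamma-\zeta\beta\gamma+\zeta^2\gamma^2\big)+\zeta^{-2}\gamma c_2+\zeta^{-1}c_3&=0.\label{r2}
\end{align}
Next apply $v_1^*$ to (\ref{relation}) and use (\ref{cube}). The coefficients of $H^2$, $1$ and $e$ give
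\begin{gather}
c_0(1+\vartheta s_1)+c_2+\zeta^{-2}tc_1=0,\label{r3}\\
-c_3=c_0(\zeta^{-1}s_3+\zeta^2y)=c_0(\zeta s_3+\zeta^{-2}y).\label{r4}
\end{gather}
If $c_0=0$, then $c_3,c_2,c_1$ vanish in turn by (\ref{r4}), (\ref{r2}) and (\ref{r1}). So we may take $c_0=1$.

If $\zeta\neq1$, then (\ref{r1}) and (\ref{r3}) give $u=-\vartheta$, and (\ref{r4}) gives $s_3=\vartheta y$. By (\ref{yd}) this forces $z=\vartheta/2$, and then $d\in\mathbb{Q}(\sqrt5)$, contrary to hypothesis.

Hence $\zeta=1$. Equations (\ref{r4}) and (\ref{yd}) give $c_3=\beta\gamma(1+1/z)$, and then (\ref{r2}) gives $c_2=\beta(z-1-1/z)-\gamma$. The difference of (\ref{r1}) and (\ref{r3}) gives $(z-1)c_1=u+2$. Multiply (\ref{r1}) by $(z-1)N$ and substitute these values and (\ref{param}). The result is
\begin{equation*}
0=(z^3-2z-u)(u+z+1)-z(z^3-2z+1)=(u+1)(z^3-3z-u).
\end{equation*}
As $u\neq-1$, we have $u=z^3-3z$ and $N=uzh$. The other formulas follow by substitution.
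\end{proof}

Write $z=Q+Q^{-1}$. By (\ref{exponents}), the formula for $d$ becomes
\begin{equation}\label{d26}
d=(Q^2+Q^{-2})(Q^3-1+Q^{-3})\sum_{j=-6}^6Q^j=\chi_X(Q^\rho).
\end{equation}
Note that $z$ is irrational, since $d$ is.

\subsection{Six boundary points}\label{sec:six}

Call a number attached to $\cC$ \emph{universal} if it is obtained from $z$ by a fixed sequence of arithmetic operations, which never divides by zero for any $\cC$ as in Proposition \ref{prop:dims}. Such a number is the value of a fixed rational function which is regular at $z$. The numbers in Lemma \ref{lem:curve} are universal. So are $a,b,c$, which solve the Vandermonde system given by the traces of $1,H,H^2$. So are $d_Y=da-d-b$, the matrix of the rotation on $P$, and all $m_U^V$. Define
\begin{equation*}
\pi^M_{UV}:=\Tr_M\big((p_U)_1(p_V)_2\big).
\end{equation*}
By (\ref{rules}), $(p_U)_i$ has rank one on the $M$-block if $M$ is a summand of $X\otimes U$, and it is zero otherwise.

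On the blocks of $Y$ and $W$, any morphism which factors through $X$ or $X^{\otimes2}$ acts as zero. We obtain relations on these blocks by the operation
\begin{equation}\label{extend}
\Hom(X^{\otimes2},X^{\otimes3})\to\End(X^{\otimes3}),\qquad R\mapsto(\mathrm{id}_{X\otimes X}\otimes v^*)(R\otimes\mathrm{id}_X).
\end{equation}
For $f,g\in P$ it sends $f_1v_2g$ to $f_1H_2g_1$. The images of $v_1g$ and of the diagrams marked $*$ act as zero.

\begin{lemma}\label{lem:universal}
The number $d_W\pi^W_{BC}$ is universal.
\end{lemma}

\begin{proof}
By (\ref{markov}) for $p_B$ and $p_C$, it suffices to show that $\pi^M_{BC}$ is universal for $M=X,B,C,Y$.

The $X$-block is a copy of $P$. On it $(p_U)_1$ acts as multiplication by $p_U$, and $(p_U)_2$ acts as the conjugate of this operator by the rotation. So all $\pi^X_{UV}$ are universal.

Let $M\in\{B,C\}$. By Lemmas \ref{lem:distinct} and \ref{lem:nonzero} and the symmetry of $d_Vm_U^V$, we have $m_U^M\neq0$ whenever $M$ is a summand of $X\otimes U$, except possibly for $U=M=B$. If $m_U^Mm_V^M\neq0$, then because the projections have rank one,
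\begin{equation*}
m_U^Mm_V^M\pi^M_{UV}=\big(v_2^*(p_U)_1(p_V)_2v_1\big)[M]\cdot\big(v_1^*(p_V)_2(p_U)_1v_2\big)[M].
\end{equation*}
After composition with $p_M$, the morphism $(p_V)_2v_1$ is a universal combination of $v_1,v_2,w,H_2w$. By (\ref{relation}) it is then a universal combination of $v_1,v_2,H_1v_2,H_1^2v_2$. Now $v_2^*(p_U)_1H_1^jv_2=\lambda_U^j\Phi(p_U)$, while $v_2^*(p_U)_1v_1$ is $H$ for $U=X$ and is $0$ otherwise. So the first factor is universal, and by the mirror argument so is the second. The remaining $\pi^B_{UV}$ are universal because the relevant rows and columns sum to $1$.

Equation (\ref{markov}) for $p_A$ and $p_V$ involves only the blocks $X,B,Y$, so each $\pi^Y_{AV}$ is universal. By (\ref{rules}), $(H_1-\beta)v_2p_A$ is a multiple of $v_1p_A$. Applying (\ref{extend}) gives $(H_1-\beta)H_2(p_A)_1=0$ on the $Y$-block. The same argument upside down gives $(p_A)_1H_2(H_1-\beta)=0$. Hence $H_2(p_A)_1H_2=\kappa(p_B)_1$ on this block, and $\kappa\neq0$ because $H_2$ is invertible. Taking traces gives
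\begin{equation*}
\kappa=\sum_V\lambda_V^2\pi^Y_{AV},\qquad\kappa\pi^Y_{BC}=\gamma^2\pi^Y_{AC}.
\end{equation*}
So $\pi^Y_{BC}$ is universal.
\end{proof}

\begin{lemma}\label{lem:angle}
Either $H_1=H_2$ on the $W$-block, in which case $\pi^W_{BC}=0$, or $\pi^W_{BC}=(z+1)/(z+2)$.
\end{lemma}

\begin{proof}
Let $G$ be the image of $H_2w$ under (\ref{extend}). On the $W$-block, (\ref{relation}) gives
\begin{equation*}
G+H_1^2H_2+H_2H_1^2+c_1H_1H_2H_1+c_2(H_1H_2+H_2H_1)+c_3H_2=0.
\end{equation*}
The diagram $G$ is a square inserted in the middle strand and joined by an edge to each outer strand. Both $G$ and (\ref{relation}) are mirror symmetric, so the same equation holds with $H_1$ and $H_2$ exchanged. The $W$-block is two-dimensional, and $H_i$ has eigenvalues $\beta,\gamma$ on it. Subtracting the two equations and using (\ref{two}), we find that $H_1-H_2$ is annihilated by
\begin{equation*}
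2\beta\gamma-c_3+c_1\big((\gamma-\beta)^2\pi^W_{CC}+\beta\gamma\big)=\gamma^2(z-1)(z+1)^2\big((z+2)\pi^W_{CC}-1\big).
\end{equation*}
The claim follows, as $\pi^W_{BC}=1-\pi^W_{CC}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:dims}]
We identify the universal functions by evaluating them on known categories. Let $Q_0=q^2>1$ be transcendental. The finite-dimensional type $1$ representations of $U_q(\mathfrak{f}_4)$ satisfy our hypotheses, with $d_V=\chi_V(Q_0^\rho)$. Their parameter $z$ is real, since the representations, their decompositions and their dualities are defined over $\mathbb{R}$. As a polynomial in $z$, (\ref{d26}) is monic of degree $11$, has all its roots in $(-2,2)$, and is at most $26$ on $[-2,2]$. So it takes each value greater than $26$ exactly once on $\mathbb{R}$, and therefore $z=Q_0+Q_0^{-1}$.

In this category the eigenvalues of the braiding on $B$ and $C$ have ratio $-Q_0^{\pm1}$. If $H_1=H_2$ on the $W$-block, the two braid generators would agree there. The full twist would then be the sixth power of one of them, and so would not be a scalar, which is absurd. Thus $\pi^W_{BC}=(z+1)/(z+2)$.

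Rational functions which agree at infinitely many points are equal. So in every $\cC$ as in the proposition,
\begin{equation*}
a=\chi_A(Q^\rho),\qquad b=\chi_B(Q^\rho),\qquad d_W\pi^W_{BC}=\frac{z+1}{z+2}\chi_W(Q^\rho).
\end{equation*}
The highest weight of $W$ is the half-sum of the positive short roots. Weyl's formula therefore gives $\chi_W(Q^\rho)=\prod_j(Q^{j/2}+Q^{-j/2})$, with $j$ running over the list in (\ref{exponents}). If this vanished, then $Q^j=-1$ for some $j\leq11$, and $z$ and $d$ would have degree at most $5$. Hence $\pi^W_{BC}\neq0$, and Lemma \ref{lem:angle} gives $d_W=\chi_W(Q^\rho)$. The rules (\ref{rules}) now give $d_E=\chi_E(Q^\rho)$.
\end{proof}

\subsection{Comparison with Frobenius-Perron dimensions}

It remains to specialize Proposition \ref{prop:dims} to $K(\mathfrak{f}_4,\ell)$.

\begin{proposition}\label{prop:F}
If $\ell\geq19$ is odd, then $K(\mathfrak{f}_4,\ell)_{\mathrm{ad}}$ has no pseudounitary categorification.
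\end{proposition}

\begin{proof}
Suppose it has one. Every summand of $X^{\otimes3}$ has $\langle\lambda+\rho,\theta_s\rangle\leq17$, so (\ref{rules}) holds. By (\ref{fp}),
\begin{equation*}
d=[9]+[17],\qquad a=[3]+[11]+[15]+[23]=2\cos(6\pi/\ell)d>d.
\end{equation*}
The eigenvalues of $g_\ell$ on $X$ are the $\xi^j$ with $|j|\leq8$, and the repeated ones are those with $|j|\leq4$.

Suppose the automorphism $\xi\mapsto\xi^j$ fixes $d$. The Perron-Frobenius eigenvalue of $X$ on the fusion subring it generates is simple, so this automorphism also fixes $a$, $b$ and $d_E$. Thus $g_\ell^j$ is conjugate to $g_\ell$, and multiplication by $j$ preserves $\{\pm1,\ldots,\pm4\}$ modulo $\ell$. This forces $j\equiv\pm1$. So $d$ generates the real subfield of $\mathbb{Q}(\xi)$, whose degree is at least $6$.

By Proposition \ref{prop:dims}, $g_\ell$ is conjugate to some $Q^\rho$. By (\ref{exponents}), $Q$ is a repeated eigenvalue, so we may assume $Q=\xi^j$ with $1\leq j\leq4$. For $j=1,2,3$, the list (\ref{exponents}) contains $\xi^9,\xi^{10},\xi^9$ respectively, and these are not eigenvalues of $g_\ell$. For $j=4$ it contains $Q^3=\xi^{12}$, which forces $\ell=19$. But then it contains $Q^7=\xi^9$.
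\end{proof}

\section{Proof of Theorem \ref{thm:rank}}\label{sec:rank}

Assume first that $\cC$ is spherical of rank at most $5$ and has no pseudounitary Galois conjugate. Put $F:=\FP(\cC)$ and $D:=\dim(\cC)$.

\subsection{Two quadratic orbits}

This reduction is the one used in rank $4$ in \cite{DPP}. Every conjugate of $D$ is less than $F$, so the characters $\delta:=\dim$ and $\varphi:=\FP$ of $K(\cC)$ lie in different Galois orbits. The number $F$ is irrational \cite[Proposition 8.24]{ENO}. It lies in the field of values of $\varphi$, and also in that of $\delta$ \cite[Corollary 2.15]{O15}. So $[\mathbb{Q}(F):\mathbb{Q}]\geq2$ divides the size of each orbit, and both orbits must have size $2$.

Let $\Delta$ be the discriminant of the real quadratic field $L:=\mathbb{Q}(F)$, and denote conjugation in $L$ by a prime. The ring $K(\cC)$ is commutative. Its characters are $\delta,\delta',\varphi,\varphi'$, together with an integer-valued character $\epsilon$ if the rank is $5$. All are real, so all simple objects are self-dual. The formal codegrees $f_\chi:=\sum_X\chi(X)^2$ are $D,D',F,F'$ and, in rank $5$, an integer $M$. By orthogonality of characters,
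\begin{equation*}
\mu:=\frac1D+\frac1{D'}+\frac1F+\frac1{F'}
\end{equation*}
equals $1$ in rank $4$ and $1-1/M$ in rank $5$.

After conjugating $\cC$ we may assume $D\geq D'$. The number $\eta:=D/F<1$ is a totally positive algebraic integer \cite[Corollary 2.14]{O15}. Let $T$ and $n$ be its trace and norm. In rank $5$, conjugation permutes the rows of the character table evenly, so its determinant is rational. The square of this determinant is $\prod_\chi f_\chi=(FF')^2nM$. Hence
\begin{equation}\label{nM}
nM\text{ is a perfect square}.
\end{equation}

\subsection{Two constraints from the center}

Let $s$ be the unitary $S$-matrix of $\mathcal{Z}(\cC)$ and $t$ its diagonal matrix of twists. By \cite[Theorems 2.5 and 2.13]{O15}, the object induced from $\one$ is $\bigoplus_\chi Z_\chi$ for distinct simple objects $Z_\chi$ of twist $1$, with $Z_\delta=\one$ and
\begin{equation}\label{smatrix}
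s_{V,Z_\chi}=\chi(V)/f_\chi
\end{equation}
for each simple $V$ in $\mathcal{Z}(\cC)$. Here characters are applied to $V$ through the forgetful functor, which sends $\bigoplus_\chi Z_\chi$ to $\bigoplus_XX\otimes X^*$.

\begin{lemma}\label{lem:M}
In rank $5$ we have $M\geq3$.
\end{lemma}

\begin{proof}
We have $M\neq1$ because $\mu>0$. Suppose $M=2$. By (\ref{smatrix}), the column of $s$ indexed by $Z_\epsilon$ is a unit vector with entries in $\frac12\mathbb{Z}$. By the symmetry of $s$, its entry at $Z_\chi$ is $\chi(Z_\epsilon)/f_\chi$. This is $1/2$ for $\chi=\delta$ and is positive for $\chi=\varphi$. These two values are rational, so they recur for $\delta'$ and $\varphi'$. Thus these four entries equal $1/2$ and all others vanish. But the sum of the entries at the five objects $Z_\chi$ is $\frac12\sum_X\epsilon(X)^2=1$.
\end{proof}

Bounds in terms of conductors for the conjugates of $\dim(\cC)$ were obtained by Schopieray \cite{S26} from the congruence representation of the center. The next lemma is of the same kind and uses the same representation. We need it to include the conjugates of $\FP(\cC)$ as well.

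\begin{lemma}\label{lem:conductor}
We have $(1/F'-1/F)^2+(1/D'-1/D)^2\leq1/\Delta$.
\end{lemma}

\begin{proof}
Let $N$ be the order of $t$. By \cite{NS} and \cite[Theorem II]{DLN}, $s$ and $t$ define a unitary representation of $\mathrm{SL}_2(\mathbb{Z}/N)$ with entries in $\mathbb{Q}(e^{2\pi i/N})$. Moreover, the Galois automorphism indexed by a unit $a$ multiplies $s$ by the image of $\mathrm{diag}(a,a^{-1})^{\pm1}$. In particular $\Delta\mid N$. Let $\psi$ be the quadratic character of $L$, whose conductor is $\Delta$.

Let $v$ be the difference of the basis vectors indexed by $Z_\delta$ and $Z_{\delta'}$. It is fixed by $t$. By (\ref{smatrix}), the coordinates of $sv$ are elements of $L$ of trace zero, so $\mathrm{diag}(a,a^{-1})$ multiplies $v$ by $\psi(a)$. The coordinate of $sv$ at $Z_\chi$ is $1/f_\chi-1/f_\chi'$. If $\Pi$ is the orthogonal projection onto the $t$-invariant vectors, it therefore suffices to prove $\|\Pi sv\|^2\leq2/\Delta$.

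Put $L_k:=\left(\begin{smallmatrix}1&0\\k&1\end{smallmatrix}\right)$ and $f(k):=\langle L_kv,v\rangle$. Then $\|\Pi sv\|^2=\frac1N\sum_{k\bmod N}f(k)$. Let $g$ be a divisor of $N$ with $\Delta\nmid g$, and choose a unit $a\equiv1\pmod g$ with $\psi(a)=-1$. If $\gcd(k,N)=g$, we can write $a=1+xk$ modulo $N$, and
\begin{equation*}
\begin{pmatrix}1&x\\0&1\end{pmatrix}L_k\begin{pmatrix}1&-x/a\\0&1\end{pmatrix}=L_{k/a}\begin{pmatrix}a&0\\0&a^{-1}\end{pmatrix}.
\end{equation*}
So $f(k)=-f(k/a)$, and the terms with $\gcd(k,N)=g$ sum to zero. There remain the $N/\Delta$ terms with $\Delta\mid k$, each of absolute value at most $\|v\|^2=2$.
\end{proof}

\subsection{The remaining cases}

Put $r:=F/F'$. Since $\eta<1<\eta'$, we can write $\eta'-\eta=h\sqrt\Delta$ with $h\in\mathbb{Z}_{\geq1}$. We have
\begin{equation}\label{ratio}
\frac1{F'}-\frac1F=\mu\cdot\frac{r-1}{1+1/\eta+r(1+1/\eta')}.
\end{equation}
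The fraction on the right increases with $r$, and $r\geq\eta'/\eta$ because $D\geq D'$. At $r=\eta'/\eta$ it equals $h\sqrt\Delta/(T+2)$. Lemma \ref{lem:conductor} and $0<\eta<1$ therefore give
\begin{equation}\label{bound}
\mu h\Delta\leq T+2,\qquad h\sqrt\Delta<T<h\sqrt\Delta+2.
\end{equation}
By Lemma \ref{lem:M}, $\mu\geq2/3$, so $h(\frac23\Delta-\sqrt\Delta)<4$. Since $T^2-h^2\Delta=4n$, there are four possibilities.
\begin{equation*}
\begin{array}{|c|c|c|c|c|}
\hline\Delta&h&T&n&\text{bound on }\mu\text{ from (\ref{bound})}\\\hline
5&1&3&1&1\\
5&2&6&4&4/5\\
5&3&7&1&3/5\\
8&1&4&2&3/4\\\hline
\end{array}
\end{equation*}
The third row contradicts $\mu\geq2/3$. The fourth requires $M\in\{3,4\}$, contrary to (\ref{nM}). In the first two rows $n$ is a square, so $M$ is a square in rank $5$, and $\mu\geq3/4$ in either rank. In these rows $\eta=\phi^{-2}$ or $\eta=2\phi^{-2}$, where $\phi:=(1+\sqrt5)/2$, and $\eta'/\eta=\phi^4$.

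Formal codegrees are $d$-numbers \cite[Theorem 1.2]{O09}. So $D/D'$ is a totally positive unit, and hence a power of $\phi^2$. If $D\neq D'$, then $r\geq\phi^6$, and (\ref{ratio}) gives
\begin{equation*}
\frac1{F'}-\frac1F\geq\frac34\cdot\frac{\phi^6-1}{1+\phi^2+\phi^4+\phi^6}=\frac1{\sqrt5}.
\end{equation*}
Together with $D\neq D'$, this contradicts Lemma \ref{lem:conductor}. So $D$ is an integer and $\mu=(T+2)/D$.

In rank $5$ it follows that $M-1$ divides $T+2$. As $M$ is a square, this forces $T=6$ and $M=9$, contrary to $\mu\leq4/5$. So the rank is $4$ and $\mu=1$, which gives $T=3$, $D=5$ and $F=5+5\phi$.

Write the Frobenius-Perron dimensions of the three nontrivial simple objects $X_i$ as $x_i+y_i\phi$ with $x_i,y_i\in\mathbb{Z}$. Then $\sum_i(x_i^2+y_i^2)=4$ and $\sum_i(2x_iy_i+y_i^2)=5$. So after reordering, the dimensions are $\phi,\phi,\phi^2$. By self-duality $X_1\otimes X_2$ does not contain $\one$, so it is isomorphic to $X_3$. Frobenius reciprocity then gives $X_i\otimes X_i\cong\one\oplus X_i$ for $i=1,2$. Thus $K(\cC)\cong K(\mathrm{Fib}\boxtimes\mathrm{Fib})$, which proves the theorem for spherical $\cC$.

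Finally, let $\cC$ be pivotal but not spherical. The scalars $\dim(X)/\dim(X^*)$ form a tensor automorphism of the identity functor \cite[Section 4C]{BV}. They define a faithful grading of $\cC$ by a nontrivial group $\Gamma$, whose trivial component $\cC_0$ is spherical. Both $\dim$ and $\FP$ are multiplied by $|\Gamma|$ in passing from $\cC_0$ to $\cC$ \cite[Corollary 4.28]{DGNO}. So $\cC$ has a pseudounitary Galois conjugate if $\cC_0$ does. Otherwise $K(\cC_0)\cong K(\mathrm{Fib}\boxtimes\mathrm{Fib})$, and $\cC$ has exactly one further simple object $Y$. Then $X_1\otimes Y$ is a multiple of $Y$, which is impossible because $\FP(X_1)=\phi$. \qed

\end{document}
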